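\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Finite-time Blow-up with Local Sensing]{Finite-time Blow-up and a Critical Growth Exponent in Chemotaxis Models with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Keller--Segel system with local sensing is studied in dimension $N\ge3$. The motility depends on a signal $v$ with relaxation time $\tau>0$, and possibly on a second signal in quasi-steady state. Classical solutions are shown to blow up in finite time for an explicit smooth motility which is bounded from below by any prescribed $\lambda\in(0,1/\tau)$. For motilities lying between $\lambda$ and a multiple of $v^\kappa$, the critical exponent is $\kappa_c=2/[(N-2)(1-\tau\lambda)]$: solutions are global and bounded below it, and may blow up above it. In particular, the known threshold $1/\tau$ cannot be lowered in this class. The existence result covers the usual one-signal model and needs no monotonicity or derivative bound.
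\end{abstract}

\maketitle

\section{Introduction}

Given $\tau>0$ and a bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge3$, with smooth boundary and outer unit normal $\mathbf{n}$, we study the problem
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(u\gamma(v,w)\big), &&(t,x)\in(0,\Tm)\times\Omega,\label{ks1}\\
&\tau\partial_t v=\Delta v-v+u, &&(t,x)\in(0,\Tm)\times\Omega,\label{ks2}\\
&0=\Delta w-w+u, &&(t,x)\in(0,\Tm)\times\Omega,\label{ks3}\\
&\nabla(u\gamma(v,w))\cdot\mathbf{n}=\nabla v\cdot\mathbf{n}=\nabla w\cdot\mathbf{n}=0, &&(t,x)\in(0,\Tm)\times\partial\Omega,\\
&(u,v)(0)=(u^{in},v^{in}), &&x\in\Omega.
\end{align}
\end{subequations}
Cells of density $u$ emit a slowly relaxing signal $v$ and a rapidly relaxing signal $w$, and adjust their motility $\gamma$ to the concentrations at their own position. The choice $\gamma=\gamma(v)$ gives the fully parabolic local sensing model of \cite{KS,Fu}, in which $w$ is only an auxiliary function. The choice $\gamma=\gamma(w)$ gives its parabolic-elliptic version.

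The distinctive property of these models has been the absence of finite-time singularities. For $\gamma=\gamma(w)$, solutions are global for every smooth positive motility \cite{JL21,JL24}. The same holds for uniformly positive motilities depending on several elliptic signals \cite{LPR}. Aggregation does occur for exponentially decaying motilities, but it takes infinite time \cite{BLT,FJ,FS}.

For $\gamma=\gamma(v)$, the known results involve the number $1/\tau$. Solutions are global if $\limsup_{s\to\infty}\gamma(s)<1/\tau$ \cite{FJ,FS,JLZ,XJ}. Jiang and Lauren\c{c}ot \cite{JL} proved that they are global and bounded if $\liminf_{s\to\infty}\gamma(s)>1/\tau$, however fast $\gamma$ grows. Boundedness also holds if $\gamma$ is non-decreasing \cite{JL} or lies between two positive constants \cite{XJ}. The number $1/\tau$ plays no role for non-increasing motilities with indirect signal production \cite{SJ}. Two questions arise. Does local sensing by itself exclude finite-time blow-up? Is the threshold $1/\tau$ more than a limitation of the comparison method? We answer both for~\eqref{ks}.

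We assume that there are positive continuous functions $\underline\gamma$ and $\overline\gamma$ on $(0,\infty)$ such that
\begin{equation}\label{hyp}
\gamma\in C^3((0,\infty)^2),\qquad \underline\gamma(s)\le\gamma(s,\zeta)\le\overline\gamma(s)\quad\text{for } s,\zeta>0,
\end{equation}
and that
\begin{equation}\label{ini}
(u^{in},v^{in})\in W^{1,N+1}(\Omega;\mathbb{R}^2),\qquad u^{in}\ge0,\quad u^{in}\not\equiv0,\quad v^{in}>0\ \text{ in }\bar\Omega.
\end{equation}
We set $\gamma_\infty\triangleq\liminf_{s\to\infty}\underline\gamma(s)$ and
\[
\kappa_c(\lambda)\triangleq\frac{2}{(N-2)(1-\tau\lambda)}\quad\text{for }0\le\lambda<\frac1\tau,\qquad \kappa_c(1/\tau)\triangleq\infty.
\]
The first result is, to our knowledge, the first instance of finite-time blow-up in a local sensing model with linear signal production.

\begin{theorem}\label{TH1}
Let $\Omega$ be the unit ball, $0<\lambda<1/\tau$ and $\kappa>\kappa_c(\lambda)$. Let $\chi\in C^\infty(\mathbb{R})$ be non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and put
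\begin{equation}\label{ex}
\gamma(v,w)=\lambda+v^\kappa\chi\big(v(1-w)\big).
\end{equation}
For every $\varepsilon>0$ there are smooth radial data satisfying~\eqref{ini}, with $\|u^{in}\|_1\le\varepsilon$, such that $\Tm\le\varepsilon$, $w\le2$, and
\[
\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\limsup_{t\nearrow\Tm}\|v(t)\|_\infty=\infty.
\]
\end{theorem}

The motility~\eqref{ex} is non-decreasing in $v$ and non-increasing in $w$, so that $v$ is a repellent and $w$ an attractant. Either mechanism alone leads to global solutions \cite{JL,JL21}. The second result shows that $\kappa_c$ is critical.

\begin{theorem}\label{TH2}
Assume~\eqref{hyp} and~\eqref{ini}. Let $0\le\lambda\le1/\tau$ and $0\le\kappa<\kappa_c(\lambda)$, and suppose that
\begin{equation}\label{growth}
\gamma_\infty\ge\lambda,\qquad \sup_{s\ge1}s^{-\kappa}\overline\gamma(s)<\infty.
\end{equation}
Then the classical solution to~\eqref{ks} is global. If $\gamma_\infty>0$, it also satisfies
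\[
\sup_{t\ge0}\big\{\|u(t)\|_\infty+\|v(t)\|_\infty+\|w(t)\|_\infty\big\}<\infty.
\]
If $\gamma_\infty>1/\tau$, both conclusions hold without any growth condition.
\end{theorem}

\begin{remark}
For $\gamma=\gamma(v)$, the last assertion is the theorem of \cite{JL}. By Theorem~\ref{TH1}, it fails for~\eqref{ks} if $1/\tau$ is replaced by any smaller number. The rest of Theorem~\ref{TH2} goes beyond \cite{JL,XJ} already for one signal. For instance, when $N=3$, it gives global existence for every positive $\gamma\in C^3$ with $\gamma(s)=O(s^\kappa)$ for some $\kappa<2$, however it oscillates. The exponent $\kappa_c(0)$ is sharp for~\eqref{ks} too, as one sees by taking $\lambda$ small in Theorem~\ref{TH1}.
\end{remark}

\begin{remark}
The example~\eqref{ex} uses both signals. We do not decide whether a motility depending on $v$ alone can produce finite-time blow-up, nor do we treat $\kappa=\kappa_c(\lambda)$.
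\end{remark}

Let us describe the mechanism when $\tau=1$. The set $\{w\ge1\}$ is a ball in which cells are slow. It shrinks as in a melting problem (compare \cite{HV}), and carries a shell of cells on its boundary. At the $n$-th step of a geometric sequence of radii, the radius is about $R\sqrt{\Tm-t}$, with $R^2\approx4\lambda\log n$. During this step, the cells reaching the centre lower $w$ by about $e^{-R^2/4\lambda}\approx1/n$, and logarithmic corrections keep the total loss finite. The signal $v$ diffuses faster than these cells, and gains about $e^{-R^2/4}\approx n^{-\lambda}$. Hence $v\approx n^{1-\lambda}\to\infty$. The cells left behind by the shell have motility $\Lambda\approx v^\kappa$ and raise $w$ outside the ball by about $\Lambda^{-(N-2)/2}$ per step. These increments are summable when $\kappa>\kappa_c$, and then the collapse never stops.

Theorem~\ref{TH2} rests on the same two Gaussian scales. We bound $w$ for an arbitrary motility, test its equation against a narrow and a wide heat kernel, and interpolate. The starting point is the identity of Fujie and Jiang \cite{FJ}, and the narrow estimate extends an idea of \cite{JL}. Heat kernels are used for equations with a rough coefficient in \cite{BDD}. Counterexamples showing the limits of duality estimates for such equations go back to \cite{PS}.

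Section~\ref{sec.2} contains the local theory and heat kernel bounds. We estimate $w$ in Section~\ref{sec.3} and $v$ in Section~\ref{sec.4}. The collapsing solution is constructed in Section~\ref{sec.5}, and the theorems are proved in Section~\ref{sec.6}.

\section{Preliminaries}\label{sec.2}

Rescaling time changes $(\tau,\gamma)$ into $(1,\tau\gamma)$, so \emph{we take $\tau=1$ from now on}. We write $\langle f\rangle$ for the mean of $f$ over $\Omega$, $m\triangleq\langle u^{in}\rangle$, and $\mA\triangleq I-\Delta$ with Neumann conditions. If $\langle f\rangle=0$, then $\mK[f]$ is the solution with zero mean of the Neumann problem $-\Delta\mK[f]=f$. We use the notation
\[
a\triangleq\gamma(v,w),\qquad p\triangleq au,\qquad z\triangleq\mK[u-m].
\]
Applying $\mA$ or $-\Delta$, one checks that
\begin{equation}\label{wz}
w=m+z-\mA^{-1}[z],\qquad z=w-m+\mK[w-m].
\end{equation}

Let $G(\sigma,x,y)$ be the Neumann heat kernel of $\Omega$.

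\begin{lemma}\label{lem.G}
Let $\varepsilon\in(0,1)$. There are positive constants $c,C$ depending on $\Omega$, and $c_\varepsilon,C_\varepsilon,r_\varepsilon$ depending also on $\varepsilon$, such that, for $0<\sigma\le2$ and $d=|x-y|$,
\begin{align}
G(\sigma,x,y)&\le C_\varepsilon\sigma^{-N/2}e^{-(1-\varepsilon)d^2/4\sigma},\label{G1}\\
G(\sigma,x,y)&\ge c\,\sigma^{-N/2}e^{-Cd^2/\sigma},\label{G2}\\
G(\sigma,x,y)&\ge c_\varepsilon\sigma^{-N/2}e^{-(1+\varepsilon)d^2/4\sigma}\qquad\text{if }d\le r_\varepsilon.\label{G3}
\end{align}
\end{lemma}

\begin{proof}
See \cite[Theorem~3.2.9]{Dav} for~\eqref{G1} and \cite{CK} for~\eqref{G2}. For~\eqref{G3}, fix $\delta>0$ small and then $A$ large. By~\eqref{G2}, we may assume $d^2\ge A\sigma$. Since $\partial\Omega$ is $C^1$, for $d$ small there is a vector $e$ of length $\delta d$ such that the $\delta d/2$-neighbourhood of the segment $[x+e,y+e]$ lies in $\Omega$.

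Let $x'$ and $y'$ be within $\sqrt\sigma$ of $x+e$ and $y+e$. A Brownian bridge from $x'$ to $y'$ of duration at most $\sigma$ stays in $\Omega$ with probability at least $1/2$ if $A$ is large. As $G$ dominates the Dirichlet kernel,
\[
G((1-2\delta)\sigma,x',y')\ge c\,\sigma^{-N/2}\exp\Big(-\frac{(1+\delta)^2d^2}{4(1-2\delta)\sigma}\Big).
\]
By~\eqref{G2}, both $G(\delta\sigma,x,x')$ and $G(\delta\sigma,y',y)$ exceed $c\sigma^{-N/2}e^{-4C\delta d^2/\sigma}$. We integrate the product of these three kernels over $x'$ and $y'$ and use the semigroup property.
\end{proof}

\begin{proposition}\label{local}
Under~\eqref{hyp} and~\eqref{ini}, problem~\eqref{ks} has a unique maximal classical solution which is H\"older continuous up to $t=0$. It satisfies
\[
u\ge0,\qquad\langle u\rangle=m,\qquad\langle v\rangle\le\max\{m,\langle v^{in}\rangle\},\qquad \min\{v,w\}\ge v_*
\]
for some constant $v_*>0$. If $v$ and $w$ are bounded on $[0,\Tm)\times\Omega$, then $\Tm=\infty$ and $u$ is bounded.
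\end{proposition}

\begin{proof}
For $\gamma=\gamma(v)$ this is \cite[Propositions~2.1 and~2.2]{JL}. The general case follows the same scheme. Fix a small $\alpha>0$. Given a positive $a\in C^{\alpha/2,\alpha}$, Schauder theory provides $Z\in C^{1+\alpha/2,2+\alpha}$ solving
\begin{equation}\label{Z}
\partial_tZ=a(\Delta Z-m),\qquad\nabla Z\cdot\mathbf{n}=0,\qquad Z(0)=\mK[u^{in}-m].
\end{equation}
It depends on $a$ in a locally Lipschitz way, and $u=m-\Delta Z$ solves $\partial_tu=\Delta(au)$. Define $v$ by~\eqref{ks2}, and $w$ by~\eqref{wz} with $z=Z-\langle Z\rangle$. Because of the gain of regularity, $a\mapsto\gamma(v,w)$ is a contraction on a ball of $C^{\alpha/2,\alpha}$ for short times. This uses only the H\"older regularity of the data.

At the fixed point, $a\in C^{1+\alpha/2,2+\alpha}$ for $t>0$. Hence $p$ solves $\partial_tp=a\Delta p+p\,\partial_ta/a$ classically, and $u\ge0$ by Kato's inequality. The means are found by integration, and the lower bounds follow from~\eqref{G2}.

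Suppose that $v$ and $w$ are bounded. Then $a$ lies between two positive constants, $z$ is bounded by~\eqref{wz}, and $\partial_tz-a\Delta z=\langle p\rangle-am$ is bounded. The Krylov--Safonov estimate with Neumann conditions \cite[Chapter~VII]{Lie} bounds $z$, and thus $w$, in a H\"older norm. The same follows for $v$ from
\[
v(t)=e^{-t\mA}v^{in}+\int_0^t\mA e^{-(t-s)\mA}w(s)\,\rd s
\]
and $\|\mA e^{-\sigma\mA}f\|_\infty\le C\sigma^{-1+\alpha/2}e^{-\sigma/2}\|f\|_{C^\alpha}$. Schauder estimates for~\eqref{Z} then bound $u$ in a H\"older norm. All these bounds are uniform on time intervals of length at most one, which gives the last assertion.
\end{proof}

In Sections~\ref{sec.3} and~\ref{sec.4} we shift the origin of time slightly, so that the solution is classical up to $t=0$.

\section{Auxiliary functions}\label{sec.3}

\subsection{Key identities}

Applying $\mA^{-1}$ and $\mK$ to~\eqref{ks1}, as in \cite{FJ,TW}, gives
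\begin{equation}\label{key}
\partial_tw+p=h\triangleq\mA^{-1}[p],\qquad\partial_tz+p=\langle p\rangle.
\end{equation}
Moreover, the formula $z=\int_0^\infty(e^{\sigma\Delta}u-m)\,\rd\sigma$ and the conservation of mass show that
\begin{equation}\label{zlow}
z\ge-C,\qquad\|z\|_1\le C.
\end{equation}

The next inequality controls $p$ by its values where $v$ is moderate. Let $s_1\ge5\max\{m,\langle v^{in}\rangle\}$ and $\phi(s)\triangleq(1-s/s_1)_+^3$. Jensen's inequality gives $\langle\phi(v)\rangle\ge1/2$. Also, $\int_\Omega p\,\phi(v)\,\rd x\le C(s_1)$ by~\eqref{hyp}. Multiplying the second identity in~\eqref{key} by $\phi(v)$, we find
\begin{equation}\label{pL1}
\frac12\|p\|_1\le\frac{\rd}{\rd t}\int_\Omega z\phi(v)\,\rd x-\int_\Omega z\phi'(v)\partial_tv\,\rd x+C(s_1).
\end{equation}

\subsection{Bounds on the elliptic signal}

For $T\le\Tm$, set
\[
K(T)\triangleq\sup_{t<T}\Big\{\|z(t)\|_\infty+\int_{(t-1)_+}^t\|p(s)\|_1\,\rd s\Big\}.
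\]
By~\eqref{wz}, $w\le m+2K(T)$ on $[0,T)$. No growth condition on $\gamma$ is needed in the following lemma.

\begin{lemma}\label{lem.K}
If $T\le\Tm$ is finite, then $K(T)<\infty$. If $\gamma_\infty>0$, then $K(\Tm)<\infty$.
\end{lemma}

\begin{proof}
Put $\Pi(t)\triangleq\int_0^t\|p\|_1\,\rd s$. By~\eqref{key} and~\eqref{zlow}, $|z|\le C(1+\Pi)$. From~\eqref{ks2},
\[
\partial_t\phi(v)=\Delta\phi(v)-\phi''(v)|\nabla v|^2+\phi'(v)(u-v).
\]
Integration shows that $g\triangleq\int_\Omega\phi''(v)|\nabla v|^2\,\rd x\ge0$ satisfies $\int_0^Tg\,\rd t\le C(1+T)$. Multiplication by $-z$ gives
\[
-\int_\Omega z\phi'(v)\partial_tv\,\rd x\le\int_\Omega(u-m)\phi(v)\,\rd x+C(1+\Pi)(1+g).
\]
We insert this into~\eqref{pL1} and use~\eqref{zlow} to obtain $\Pi(t)\le C+C\int_0^t(1+\Pi)(1+g)\,\rd s$. Gronwall's lemma proves the first assertion.

If $\gamma_\infty>0$, then $a\ge\gamma_*>0$ for some constant $\gamma_*$. By~\eqref{key} and~\eqref{ks2},
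\begin{gather*}
\frac12\frac{\rd}{\rd t}\|\nabla z\|_2^2+\gamma_*\|u\|_2^2\le m\|p\|_1,\\
\frac{\rd}{\rd t}\big(\|v\|_2^2+\|v\|_{H^1}^2\big)+\|\partial_tv\|_2^2+\|v\|_{H^1}^2\le2\|u\|_2^2.
\end{gather*}
Consider
\[
\mathcal F\triangleq\frac12\|\nabla z\|_2^2+\frac{\gamma_*}4\big(\|v\|_2^2+\|v\|_{H^1}^2\big)-2(m+1)\int_\Omega z\phi(v)\,\rd x,
\]
whose last term is bounded by~\eqref{zlow}. Since $|\phi'|\le3/s_1$ and $\|z\|_{H^1}\le C\|u\|_2$, inequality~\eqref{pL1} yields
\[
\frac{\rd\mathcal F}{\rd t}+\|p\|_1+\frac{\gamma_*}2\|u\|_2^2+\frac{\gamma_*}4\big(\|\partial_tv\|_2^2+\|v\|_{H^1}^2\big)\le\frac C{s_1}\|u\|_2\|\partial_tv\|_2+C(s_1).
\]
For $s_1$ large we get $\mathcal F'+c\mathcal F+\|p\|_1\le C$. Thus $\mathcal F$ and $\int_{(t-1)_+}^t\|p\|_1\,\rd s$ are bounded uniformly in time.

Finally, $\partial_tz-\gamma_*\Delta z\le\langle p\rangle$ by~\eqref{key}. For $t\ge1$, this gives $z(t)\le C\|z(t-1)\|_1+C\le C$. For $t\le1$ we use the first assertion.
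\end{proof}

\section{Estimates on $v$ via heat kernels}\label{sec.4}

Fix $T\le\Tm$ with $K(T)<\infty$. In this section, constants may depend on $K(T)$ but not otherwise on $T$. Fix $(t,x)\in(0,T)\times\Omega$, put $\ell\triangleq\min\{t,1\}$, and define
\begin{align*}
\mathcal G_\mu[f]&\triangleq\int_0^\ell\!\int_\Omega G(\mu\sigma,x,y)f(t-\sigma,y)\,\rd y\,\rd\sigma,\\
I(\xi)&\triangleq\int_0^\ell\!\int_\Omega\sigma^{-N/2}e^{-\xi|x-y|^2/4\sigma}u(t-\sigma,y)\,\rd y\,\rd\sigma .
\end{align*}
Duhamel's formula, the conservation of mass and~\eqref{G1} give
\begin{equation}\label{vI}
v(t,x)\le C+\mathcal G_1[u]\le C+C_\varepsilon I(1-\varepsilon),\qquad\varepsilon\in(0,1).
\end{equation}
For any $\mu>0$, \eqref{key} can be written as $\partial_tz-\mu\Delta z=\langle p\rangle-\mu m+(\mu-a)u$. Therefore
\begin{equation}\label{duh}
\Big|\int_0^{\ell'}\!\int_\Omega G(\mu\sigma,x,y)\,[(\mu-a)u](t-\sigma,y)\,\rd y\,\rd\sigma\Big|\le C+\mu m\ell',\qquad0<\ell'\le\ell,
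\end{equation}
with $C$ independent of $\mu$.

\begin{lemma}\label{lem.wide}
For each $\xi>0$ there is $C_\xi$ such that $I(\xi)\le C_\xi\Lambda^{(N-2)/2}$ whenever $\Lambda\ge1$ and $a\le\Lambda$ on $[0,t]\times\Omega$.
\end{lemma}

\begin{proof}
We may assume $\Lambda$ large in terms of $\xi$. For $\sigma\le1/\Lambda$, \eqref{G2} then gives
\[
G(2\Lambda\sigma,x,y)\ge c\,\Lambda^{-N/2}\sigma^{-N/2}e^{-\xi|x-y|^2/4\sigma}.
\]
So~\eqref{duh}, with $\mu=2\Lambda$ and $\ell'=\min\{\ell,1/\Lambda\}$, bounds the part $\sigma\le\ell'$ of $I(\xi)$ by $C\Lambda^{N/2-1}$. The rest is at most $m|\Omega|\int_{1/\Lambda}^\infty\sigma^{-N/2}\rd\sigma\le C\Lambda^{N/2-1}$.
\end{proof}

\begin{lemma}\label{lem.narrow}
If $0<\mu\le1$ and $\mu<\gamma_\infty$, then $\mathcal G_\mu[u]\le C_\mu$. Consequently, $I(\xi)\le C_\xi$ if $0<\lambda\le\min\{1,\gamma_\infty\}$ and $\xi>1/\lambda$.
\end{lemma}

\begin{proof}
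There are $c,s_0>0$ such that $a-\mu\ge c-(c+\mu)\mathbf 1_{\{v\le s_0\}}$. By~\eqref{duh},
\[
\mathcal G_\mu[u]\le C+C\,\mathcal G_\mu[u\mathbf 1_{\{v\le s_0\}}].
\]
From~\eqref{G1} and~\eqref{G3}, $G(\mu\sigma,x,y)\le C(1+G(\sigma,x,y))$. It thus suffices to bound $\mathcal G_1[u\mathbf 1_{\{v\le s_0\}}]$. Let $\psi\in C^2([0,\infty))$ be concave, with $\psi(s)=s$ for $s\le s_0$ and $\psi$ constant on $[s_0+1,\infty)$. Then
\[
(\partial_t-\Delta)\psi(v)\ge u\mathbf 1_{\{v\le s_0\}}-(s_0+1).
\]
As $\psi$ is bounded, Duhamel's formula gives the required bound.

For the second assertion, choose $\mu\in(1/\xi,\lambda)$. By~\eqref{G3}, the part $|x-y|\le r_\varepsilon$ of $I(\xi)$ is at most $C\mathcal G_\mu[u]$ for $\varepsilon$ small. The remaining part is bounded by a multiple of the mass.
\end{proof}

\begin{proposition}\label{prop.v}
Let $\theta=0$ or $0<\theta<\min\{1,\gamma_\infty\}$. If $\Lambda\ge1$ and $a\le\Lambda$ on $[0,t]\times\Omega$, then
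\[
\|v(t)\|_\infty\le C_\theta\Lambda^{(1-\theta)(N-2)/2}.
\]
\end{proposition}

\begin{proof}
For $\theta=0$, combine~\eqref{vI} and Lemma~\ref{lem.wide}. Otherwise, choose $\xi_1>1/\min\{1,\gamma_\infty\}$ and $\xi_2>0$ with $\xi\triangleq\theta\xi_1+(1-\theta)\xi_2<1$. H\"older's inequality gives $I(\xi)\le I(\xi_1)^\theta I(\xi_2)^{1-\theta}$. We conclude by~\eqref{vI} and Lemmas~\ref{lem.wide} and~\ref{lem.narrow}.
\end{proof}

\section{A collapsing shell of cells}\label{sec.5}

In this section $\Omega=B_1$, where $B_r$ is the ball of radius $r$ centred at the origin. All functions are radial, and $r=|x|$. After the rescaling of time, \eqref{ex} becomes $\gamma=\lambda+bv^\kappa\chi(v(1-w))$, with $b>0$, $\lambda\in(0,1)$ and $(N-2)(1-\lambda)\kappa>2$. We use only the properties
\begin{equation}\label{a}
\lambda\le a\le\lambda+bv^\kappa,\qquad a=\lambda\ \text{ where }w\ge1,\qquad a\ge bv^\kappa\ \text{ where }w\le1-1/v.
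\end{equation}

\subsection{Parameters and initial data}

Choose $\nu\in(0,1-\lambda)$, $\beta\in(0,N-2)$ and $\varrho$ with $1<\varrho<\nu\kappa\beta/2$. Then choose $\eta\in(0,1/20)$ such that
\[
\lambda'\triangleq\frac{\lambda}{(1-10\eta)^2}<1-\nu,
\]
and set $q\triangleq1-\eta$ and $\vartheta\triangleq(1-7\eta)/(1-8\eta)\in(1,3/2)$. Fix an integer $k\ge2$ and numbers $C_1,A>1$ with
\[
q^{2k}\le\eta,\qquad C_1=2q^{-k\beta},\qquad C_1A^{-\beta}\le\eta/2.
\]
The last parameter is a large integer $J$. For $j\ge J$ we put
\[
\rho_j\triangleq q^j,\qquad\varepsilon_j\triangleq2j^{-\nu},\qquad\Lambda_j\triangleq bj^{\nu\kappa},\qquad F_j\triangleq\sum_{i=J}^ji^{-\varrho}.
\]
Constants $c,C$ do not depend on $J$ or on the indices, and $o(\cdot)$ refers to $J\to\infty$, uniformly in the indices. All statements below hold for $J$ large. In particular $F_j\le\eta/4$. To a number $D_j>0$ we associate
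\begin{equation}\label{RX}
R_j^2\triangleq\frac{2(N-2)\lambda}{D_j},\qquad X_j\triangleq\exp\Big(\frac{(1-8\eta)R_j^2}{4\lambda}\Big).
\end{equation}

Define $D_J$ by $X_J=J$. Take $v^{in}\equiv J$, and a smooth radial $u^{in}\ge0$ supported in $\{\rho_{J+1}\le r\le q^{1/2}\rho_J\}$ and normalized by $w(0,0)=1+D_J$.

Let $c_N|x|^{2-N}$ be the Newton kernel. The kernel of $\mA^{-1}$ is at most $C|x-y|^{2-N}$, and equals $c_N|x-y|^{2-N}(1+O(|x-y|))$ in $B_{1/2}\times B_{1/2}$. By Newton's theorem, the Newton potential $W$ of $u^{in}$ is constant in $B_{\rho_{J+1}}$ and satisfies $W(r)\le W(0)\min\{1,(q^{1/2}\rho_J/r)^{N-2}\}$. Hence
\begin{equation}\label{data}
\begin{gathered}
\|u^{in}\|_1\le C\rho_J^{N-2},\qquad w(0,r)\le\tfrac32\min\{1,(\rho_J/r)^\beta\},\\
w(0,\rho_J)\le1-\varepsilon_J,\qquad w(0,r)\ge1+(1-\eta)D_J\quad\text{for }r\le\rho_{J+1}.
\end{gathered}
\end{equation}

We first show that the non-local term in~\eqref{key} is negligible.

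\begin{lemma}\label{lem.h}
There is $\delta>0$ such that, if $0\le s\le t\le\rho_J^2$ and $t<\Tm$, then
\begin{equation}\label{h}
\int_s^t\|h\|_\infty\,\rd\sigma\le C(t-s)^\delta,\qquad w(t)\le2,\qquad\int_0^tp(\sigma,x)\,\rd\sigma\le3.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $s<t$ and $w(s)\le2$, and denote the first integral by $H$. By~\eqref{key}, $\int_s^tp\,\rd\sigma\le2+H$. Newton's theorem gives $\|h\|_\infty\le C\int_\Omega|y|^{2-N}p\,\rd y$.

By~\eqref{G1}, the mean of $G(\sigma,\cdot,y)$ over the sphere of radius $r$ is at most $Cr^{1-N}\sigma^{-1/2}$. Since $v$ is radial, $v\le J+Cr^{1-N}$. Put $\delta\triangleq2/(N+\kappa(N-1))$ and $r_0\triangleq(t-s)^{\delta/2}$, so that $r_0\le q^{\delta J}\le1/J$. Then $a\le Cr_0^{-\kappa(N-1)}$ outside $B_{r_0}$, and
\[
H\le Cr_0^2(2+H)+Cr_0^{2-N-\kappa(N-1)}(t-s)\le Cr_0^2(1+H).
\]
Thus $H\le Cr_0^2=C(t-s)^\delta$. Taking $s=0$ and using~\eqref{key} and~\eqref{data} gives the last two bounds in~\eqref{h}. In particular, the assumption $w(s)\le2$ always holds.
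\end{proof}

\emph{For the rest of this section we assume, for contradiction, that $\Tm>\rho_J^2$.} On $[0,\rho_J^2]$, the following two facts will be used repeatedly:
\begin{gather}
w(t,r)\le w(s,r)+C(t-s)^\delta\quad\text{for }s\le t,\label{mt}\\
w-r^2/N\ \text{ is superharmonic, hence non-increasing in }r.\label{mr}
\end{gather}
The first follows from $\partial_tw\le h$, and the second from $-\Delta w=u-w\ge-2$.

\subsection{Estimates along a cascade}

We call times $0=t_J\le\dots\le t_n\le\rho_J^2$ a \emph{cascade} if the numbers $D_j\triangleq w(t_j,0)-1$ are positive and, with the notation~\eqref{RX}:
\begin{itemize}
\item[(C1)] for $J\le j\le n$, $w(t_j,\rho_j)\le1-\varepsilon_j$ and $w(t_j)\ge1+(1-\eta)D_j$ in $\bar B_{\rho_{j+1}}$;
\item[(C2)] for $J\le j<n$, $w\ge1$ in $[t_j,t_{j+1}]\times B_{q^{3/2}\rho_j}$;
\item[(C3)] for $J\le j<n$, $(1-j^{-2})X_j\le X_{j+1}\le X_j+1$.
\end{itemize}
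By~\eqref{data}, the single time $t_J=0$ is a cascade. Condition (C3) implies
\begin{equation}\label{X}
J/2\le X_j\le j,\qquad X_{j+1}\le X_j/q,\qquad\frac c{\log j}\le D_j\le\frac C{\log J}.
\end{equation}
Therefore $\varepsilon_j$, $1/\Lambda_j$ and all positive powers of $\rho_j$ are $o(D_j)$.

\begin{lemma}\label{lem.main}
Let $t_J,\dots,t_n$ be a cascade, and let $t^*\in[t_n,\rho_J^2]$ be such that $w(\cdot,0)\ge1$ on $[t_n,t^*]$. Then, for $J\le j\le n$,
\begin{align}
&v\ge j^\nu\quad\text{in }[t_j,t^*]\times B_{\sqrt{\rho_j}},\label{E1}\\
&w(t_j,r)\le F_j+C_1(\rho_j/r)^\beta\quad\text{for }0<r\le1,\label{E2}\\
&t^*-t_j\le(1+3\eta)\rho_j^2R_j^{-2},\label{E3}\\
&t_{j+k}-t_j\ge(1-6\eta)\rho_j^2R_j^{-2}\quad\text{if }j+k\le n.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
We begin with two consequences of (C1). By~\eqref{mt} and~\eqref{mr},
\begin{equation}\label{out}
w(t,r)\le1-\varepsilon_j/2\qquad\text{if }\ 0\le t-t_j\le\rho_j^2,\quad\rho_j\le r\le\sqrt{\rho_j}.
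\end{equation}
Next, $\lambda u=h-\partial_tw\ge-\partial_tw$ where $w>1$, so that $\lambda u\ge-\partial_t(w-1)_+$ almost everywhere. With (C1) and~\eqref{out}, this gives
\begin{equation}\label{dep}
\lambda\int_{t_j}^{t_i}u(s,r)\,\rd s\ge(1-\eta)D_j\qquad\text{if }\ j+2\le i\le\min\{j+k,n\},\quad\rho_i\le r\le\rho_{j+1}.
\end{equation}
We now argue by induction on $j$, assuming~\eqref{E1}--\eqref{E4} for all smaller indices.

\smallskip
\emph{Step 1: growth of $v$.} If $j\le6J$, then $v\ge Je^{-t}\ge j^\nu$. Let $j>6J$, $t\in[t_j,t^*]$ and $|x|\le\sqrt{\rho_j}$. Consider an integer $i\in[j/6,j/3]$, a time $s\in[t_i,t_{i+2}]$, and a point $y$ with $\rho_{i+2}\le|y|\le\rho_{i+1}$. Then $|x|\le\eta\rho_i$, so $|x-y|\le\rho_i$. Since $i+2+k\le j$, we may apply~\eqref{E4} with index $i+2$ and~\eqref{E3} with index $i$ to find
\[
(1-10\eta)\rho_i^2R_{i+2}^{-2}\le t-s\le(1+3\eta)\rho_i^2R_i^{-2}.
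\]
By~\eqref{RX} and~\eqref{X},
\[
\frac{|x-y|^2}{4(t-s)}\le\lambda'\log X_{i+2}\le\lambda'\log j.
\]
In $B_{1/2}\times B_{1/2}$, the kernel $G$ is at least the Euclidean heat kernel minus a constant, by comparison with the Dirichlet kernel. Hence $G(t-s,x,y)\ge c\rho_i^{-N}R_i^Nj^{-\lambda'}$.

By~\eqref{dep}, these $(s,y)$ contribute at least $cD_iR_i^Nj^{-\lambda'}\ge cj^{-\lambda'}$ to Duhamel's formula for $v(t,x)$. The annuli belonging to different $i$ do not overlap. Summing over $i$ gives $v(t,x)\ge cj^{1-\lambda'}\ge j^\nu$, which is~\eqref{E1}.

\smallskip
\emph{Step 2: dispersal of the cells left behind.} If $j<J+k$, then~\eqref{E2} follows from~\eqref{data} and~\eqref{mt}. Otherwise let $i=j-k$ and
\[
Q\triangleq[t_i,t_j]\times\{\rho_i\le r\le\sqrt{\rho_i}\}.
\]
By~\eqref{a}, \eqref{out}, and~\eqref{E1} and~\eqref{E3} with index $i$, we have $a\ge\Lambda_i$ in $Q$. By~\eqref{key}, $\partial_tw-a\Delta w\le\|h\|_\infty$. Put $l(t)\triangleq\rho_i^2+2(N-2-\beta)\Lambda_i(t-t_i)$ and
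\[
\bar w\triangleq F_i+C_1\rho_i^{\beta/2}+\int_{t_i}^t\|h\|_\infty\,\rd s+2\Big(\frac{\rho_i}r\Big)^\beta+\frac{2^{\beta/2}C_1\rho_i^\beta}{(r^2+l(t))^{\beta/2}}.
\]
For $l\ge0$ one has
\[
-\Delta(r^2+l)^{-\beta/2}\ge\beta(N-2-\beta)(r^2+l)^{-\beta/2-1}.
\]
It follows that $\partial_t\bar w-a\Delta\bar w\ge\|h\|_\infty$ in $Q$.

We have $w\le\bar w$ for $r\le\rho_i$, because $w\le2$. The same holds at $t=t_i$ and for $r\ge\sqrt{\rho_i}$, by~\eqref{E2} with index $i$ and $\partial_tw\le h$. The comparison principle gives $w\le\bar w$ in $Q$ as well. At time $t_j$, \eqref{E4} yields $l(t_j)\ge c\Lambda_i\rho_i^2R_i^{-2}$. Therefore
\[
w(t_j,r)\le F_i+C\big(\rho_i^{\beta/2}+\rho_i^{2\delta}\big)+C\Big(\frac{\log i}{i^{\nu\kappa}}\Big)^{\beta/2}+C_1\Big(\frac{\rho_j}r\Big)^\beta.
\]
Since $\varrho<\nu\kappa\beta/2$, the two middle terms add up to at most $j^{-\varrho}\le F_j-F_i$. This proves~\eqref{E2}.

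\smallskip
\emph{Step 3: speed of the collapse.} Let $L\triangleq A\rho_j\le\sqrt{\rho_j}$ and $\Phi\triangleq c_N(r^{2-N}-L^{2-N})$. Green's formula reads
\[
\int_{B_L}\Phi u\,\rd x=w(t,0)-w(t,L)+\int_{B_L}\Phi w\,\rd x.
\]
Let $\hat t\triangleq\min\{t^*,t_j+\rho_j^2\}$. For $t\in[t_j,\hat t]$, we have $1\le w(t,0)\le1+\eta/2$ and $0\le w(t,L)\le\eta$, by (C2), \eqref{mt} and~\eqref{E2}. Hence
\begin{equation}\label{clock}
1-\eta\le\int_{B_L}\Phi u(t)\,\rd x\le1+\eta,\qquad t\in[t_j,\hat t].
\end{equation}

Set $\Theta(\zeta)\triangleq\zeta/\Lambda_j+(\zeta-1+\varepsilon_j/2)_+/\lambda$. By~\eqref{a} and~\eqref{E1}, $1/a\le\Theta'(w)$ in $[t_j,\hat t]\times B_L$. As $h-\partial_tw=p\ge0$,
\[
u\le\Theta'(w)(h-\partial_tw)\le C\|h\|_\infty-\partial_t\Theta(w).
\]
We integrate in time and use~\eqref{h}, \eqref{mr} and~\eqref{out} to obtain, in $B_L$,
\[
\int_{t_j}^{\hat t}u\,\rd s\le\Theta(w(t_j))+C\rho_j^{2\delta}\le\frac{D_j}\lambda\mathbf 1_{B_{\rho_j}}+o(D_j).
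\]
Now $\int_{B_\rho}c_Nr^{2-N}\rd x=\rho^2/(2(N-2))$. Multiplying by $\Phi$ and using~\eqref{clock}, we find
\[
(1-\eta)(\hat t-t_j)\le(1+\eta)\rho_j^2R_j^{-2}.
\]
Since $R_j$ is large, $\hat t<t_j+\rho_j^2$. So $\hat t=t^*$, and~\eqref{E3} follows.

Finally, $\Phi\ge(1-\eta)c_Nr^{2-N}$ in $B_{\rho_j}$, because $A^{2-N}\le\eta$. If $j+k\le n$, then~\eqref{clock} and~\eqref{dep} with $i=j+k$ give
\[
(1+\eta)(t_{j+k}-t_j)\ge(1-\eta)^2(q^2-q^{2k})\rho_j^2R_j^{-2}.
\]
As $q^2-q^{2k}\ge1-3\eta$, this implies~\eqref{E4}.
\end{proof}

The next lemma shows that very few cells reach the centre.

\begin{lemma}\label{lem.core}
Let $t_J,\dots,t_n$ be a cascade, and let $t^*\in[t_n,\rho_J^2]$ be such that $w\ge1$ in $[t_n,t^*]\times B_{q^{3/2}\rho_n}$. Then, for $t\in[t_n,t^*]$,
\[
u(t,0)\le C\rho_n^{-2}X_n^{-\vartheta},\qquad\sup_{B_{\rho_{n+2}}}u(t)\le C\rho_n^{-2}X_n^{-c}.
\]
\end{lemma}

\begin{proof}
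Write $\partial_tu-\lambda\Delta u=\Delta f$, where $f\triangleq(a-\lambda)u$. Then $0\le f\le p$, so $\int_0^tf(s,y)\,\rd s\le3$ by~\eqref{h}. Let $\Gamma$ be the fundamental solution of $\partial_t-\lambda\Delta$ in $\mathbb{R}^N$, and let $\varphi\in C_c^\infty(B_1)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ in $B_{1/2}$. For $|x|\le\rho_{n+2}$, we test the equation with $\varphi(y)\Gamma(t-s,x-y)$. The terms containing derivatives of $\varphi$ are bounded, so
\begin{equation}\label{rep}
u(t,x)\le C+\int_\Omega\Gamma(t,x-y)u^{in}(y)\,\rd y+\int_0^t\!\int_\Omega|\Delta\Gamma(t-s,x-y)|f(s,y)\,\rd y\,\rd s.
\end{equation}
We use the bound
\[
|y|^N\Gamma(\sigma,y)+|y|^{N+2}|\Delta\Gamma(\sigma,y)|\le Ce^{-(1-\eta)|y|^2/4\lambda\sigma}.
\]

Let $s\in[t_j,t_{j+1}]$ with $j<n$, or $s\in[t_n,t]$ and $j=n$. By~\eqref{a}, (C2) and the hypothesis, $f(s,y)\neq0$ requires $|y|\ge q^{3/2}\rho_j$. For such $y$ we have $|x-y|\ge\omega|y|$, where $\omega\triangleq1$ if $x=0$ and $\omega\triangleq1-q^{1/2}$ otherwise. By~\eqref{E3},
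\[
\frac{(1-\eta)|x-y|^2}{4\lambda(t-s)}\ge(1-7\eta)\frac{\omega^2R_j^2}{4\lambda}=\vartheta\omega^2\log X_j.
\]
This time interval therefore contributes to~\eqref{rep} at most
\[
CX_j^{-\vartheta\omega^2}\int_{|y|\ge q^{3/2}\rho_j}|y|^{-N-2}\,\rd y\le C\rho_j^{-2}X_j^{-\vartheta\omega^2}.
\]
By~\eqref{data}, the term with $u^{in}$ obeys the same bound with $j=J$.

By~\eqref{X} and $\vartheta\omega^2<3/2$,
\[
\rho_j^{-2}X_j^{-\vartheta\omega^2}\le q^{(n-j)/2}\rho_n^{-2}X_n^{-\vartheta\omega^2}.
\]
Summing over $j$ gives $u(t,x)\le C\rho_n^{-2}X_n^{-\vartheta\omega^2}$. The constant in~\eqref{rep} is absorbed because $X_n\le n$.
\end{proof}

\subsection{Continuation of the cascade}

\begin{proposition}\label{prop.step}
Every cascade $t_J,\dots,t_n$ extends to a cascade $t_J,\dots,t_{n+1}$.
\end{proposition}

\begin{proof}
Let $t_{n+1}$ be the largest time in $[t_n,\rho_J^2]$ such that, for all $t\in[t_n,t_{n+1}]$,
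\begin{equation}\label{stop}
w(t,\rho_{n+1})\ge1-\varepsilon_{n+1},\qquad w(t)\ge1+D_n/2\ \text{ in }\bar B_{\rho_{n+2}}.
\end{equation}
Both inequalities are strict at $t_n$, by (C1). Using~\eqref{mr}, we compare $w-r^2/N$ with a radial harmonic function in the annulus $\{\rho_{n+2}<r<\rho_{n+1}\}$. For $t\in[t_n,t_{n+1}]$, this gives
\[
w(t,r)\ge1+cD_n-\varepsilon_{n+1}-\rho_n^2\ge1,\qquad\rho_{n+2}\le r\le q^{3/2}\rho_n.
\]
So (C2) holds for $j=n$, and Lemmas~\ref{lem.main} and~\ref{lem.core} apply with $t^*=t_{n+1}$. By~\eqref{E3}, $t_{n+1}<\rho_J^2$ and $t_{n+1}-t_n\le\rho_n^2$.

At the origin, $\partial_tw=h-\lambda u$. Lemmas~\ref{lem.h} and~\ref{lem.core} then give
\begin{equation}\label{drift}
-CX_n^{-\vartheta}\le w(t,0)-w(t_n,0)\le C\rho_n^{2\delta},\qquad t\in[t_n,t_{n+1}].
\end{equation}
Since $-\Delta w\le u$, Lemma~\ref{lem.core} also gives $w(t,r)\ge w(t,0)-CX_n^{-c}$ for $r\le\rho_{n+2}$. All these errors are $o(D_n)$, because $D_n\log X_n$ is a fixed constant and $X_n\ge J/2$. Hence
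\[
D_{n+1}=D_n+o(D_n),\qquad w(t_{n+1})\ge1+D_n+o(D_n)\ \text{ in }\bar B_{\rho_{n+2}}.
\]
The second inequality in~\eqref{stop} is thus strict at $t_{n+1}$, so the first one must be an equality. This proves (C1) for $j=n+1$.

Finally, $\log X_{n+1}-\log X_n$ is a fixed positive multiple of $(D_n-D_{n+1})/(D_nD_{n+1})$. By~\eqref{drift} and $\vartheta>1$,
\[
-\frac1{n^2}\le-C\rho_n^{2\delta}\log^2n\le\log\frac{X_{n+1}}{X_n}\le CX_n^{-\vartheta}\log^2X_n\le\frac1{2X_n}.
\]
This implies (C3) for $j=n$.
\end{proof}

\section{Proofs of Theorem~\ref{TH1} and Theorem~\ref{TH2}}\label{sec.6}

\begin{proof}[Proof of Theorem~\ref{TH1}]
Take the data of Section~\ref{sec.5} with $J$ large, and suppose that $\Tm>\rho_J^2$. Proposition~\ref{prop.step} produces times $t_n\le\rho_J^2$ for all $n\ge J$, and $v(t_n,0)\ge n^\nu$ by~\eqref{E1}. This contradicts the continuity of $v$ on $[0,\rho_J^2]\times\bar\Omega$. Hence $\Tm\le\rho_J^2$.

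By Lemma~\ref{lem.h}, $w\le2$ on $[0,\Tm)$. Proposition~\ref{local} then shows that $v$ is unbounded, and so is $u$, by the maximum principle for~\eqref{ks2}. Both $\rho_J^2$ and $\|u^{in}\|_1\le C\rho_J^{N-2}$ tend to zero as $J\to\infty$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Suppose that $\Tm<\infty$ or $\gamma_\infty>0$. In both cases $K(\Tm)<\infty$ by Lemma~\ref{lem.K}, so $w$ is bounded. By Proposition~\ref{local}, it suffices to bound $v$ on $[0,\Tm)$.

If $\gamma_\infty>1$, this follows from~\eqref{vI} and Lemma~\ref{lem.narrow} with $\mu=1$. Otherwise, take $\theta=0$ if $\lambda=0$, and $\theta\in(0,\lambda)$ close to $\lambda$ if $\lambda>0$. Since $\kappa<\kappa_c(\lambda)$, we can arrange that
\[
\alpha\triangleq\kappa(1-\theta)(N-2)/2<1.
\]
Let $M(t)\triangleq\sup_{s\le t}\|v(s)\|_\infty$. By~\eqref{hyp}, \eqref{growth} and $v\ge v_*$, we have $a\le C(1+M(t))^\kappa$ on $[0,t]\times\Omega$. Proposition~\ref{prop.v} gives $M(t)\le C(1+M(t))^\alpha$, with $C$ independent of $t<\Tm$. As $\alpha<1$, $M$ is bounded.
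\end{proof}

\end{document}
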